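\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\K{\mathbb K}
\def\E{\mathbb E}
\def\F{\mathbb F}

\begin{document}
\title{Recovering a polygon from its heat content}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heat flows out of a polygon in $\R^2$ whose initial temperature is $1$. Each edge is either held at temperature $0$ or left open. We prove that, for every $n$, the heat content determines almost every convex $n$-gon, together with the set of its Dirichlet edges, among all polygons with at most $n$ vertices. If all edges are Dirichlet, or all are open, convexity is not needed. The conditions on the polygon are explicit. The proofs rest on a description of the exponentially small remainder in the small-time expansion of the heat content.

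\vskip 0.5truecm
\noindent{\it AMS} 2020 {\it subject classifications.} 35K05, 35R30, 58J50.
\end{abstract}

\section{Introduction}\label{s1}
Let $D\subset\R^2$ be a polygon, that is, the region bounded by a simple closed polygonal curve. Each edge is declared to be a Dirichlet edge or an open edge. A point where the type changes counts as a vertex. Let $\partial D_-$ be the union of the closed Dirichlet edges, let $\partial D_+=\partial D-\partial D_-$, and let $p(x,y;t)$ be the Dirichlet heat kernel of $\R^2-\partial D_-$. The heat content is
\[
G_{D,\partial D_-}(t)=\int_Ddx\int_Ddy\,p(x,y;t).
\]
It is written $Q_D(t)$ if all edges are Dirichlet, and $H_D(t)$ if all are open. Van den Berg, Gilkey and Gittins \cite{BGG}, extending the results of \cite{BS} for $Q_D$ and of \cite{BG} for $H_D$, proved that
\begin{equation}\label{e1}
G_{D,\partial D_-}(t)=|D|-\pi^{-1/2}\big(2L(\partial D_-)+L(\partial D_+)\big)t^{1/2}+c\,t+O(e^{-g/t}),\qquad t\downarrow0 .
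\end{equation}
Here $L$ denotes length, $g>0$, and $c$ is an explicit function of the angles and the types of the edges.

We ask whether the heat content determines the polygon. Formula \eqref{e1} supplies three numbers, while an $n$-gon depends on $2n-3$ parameters. The three numbers suffice in some families with three parameters. Meyerson and McDonald \cite{MM} showed that $Q_D$ determines a triangle among triangles. The same holds for parallelograms and for acute trapezia; see the account in \cite{EGW}. Endo, Gittins and Walker \cite{EGW} recently proved such results for $H_D$, for triangles, parallelograms, and acute trapezia of given height. They also found non-congruent quadrilaterals with the same three coefficients. For convex $D$, the function $H_D$ carries the same information as the distribution of chord lengths. Mallows and Clark \cite{MC} found two non-congruent convex dodecagons with the same distribution, and Waksman \cite{W} showed that it does distinguish sufficiently asymmetric convex polygons. In the presence of a Dirichlet edge we know of no result for general quadrilaterals, or for general $n$-gons with $n>4$.

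The corresponding question for the Dirichlet spectrum has a long history; see \cite{Du,GM} for triangles and \cite{HLR} for trapezia. It is a different question. The spectrum does not determine the heat content \cite{BDK}. Moreover the open edges do not enter the operator at all, and if there is one then the spectrum is $[0,\infty)$.

Label the vertices $V_1,\dots,V_n$ counterclockwise, and place $D$ so that $V_1=0$ and $V_2$ lies on the positive $x_1$-axis. We call $D$ \emph{generic} if the remaining $2n-3$ coordinates are algebraically independent over $\Q$. Almost every polygon is generic. Our main result is the following.

\begin{theorem}\label{t1}
Let $D$ be a generic polygon with $n$ vertices, and let $\partial D_-$ be any union of its edges. Suppose that $D$ is convex, or that $\partial D_-=\emptyset$. Let $D'$ be any polygon with at most $n$ vertices, with any choice of Dirichlet edges. If $G_{D,\partial D_-}=G_{D',\partial D'_-}$, then there is an isometry of $\R^2$ which maps $D$ onto $D'$ and $\partial D_-$ onto $\partial D'_-$.
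\end{theorem}

For the Dirichlet heat content we can dispense with convexity, and the hypothesis involves the angles only.

\begin{theorem}\label{t2}
Let $D$ be a polygon with interior angles $\alpha_1,\dots,\alpha_n$, such that $1,\pi/\alpha_1,\dots,\pi/\alpha_n$ are linearly independent over $\Q$. If $D'$ is any polygon with at most $n$ vertices and $Q_D=Q_{D'}$, then $D'$ is congruent to $D$.
\end{theorem}

So for every $n$, almost every $n$-gon is determined among all $n$-gons by $Q_D$, and also by $H_D$. In neither theorem is $D'$ assumed to be convex or generic. The example in \cite{MC} shows that some condition on $D$ is necessary in Theorem \ref{t1}. Two questions remain open: whether the bound on the number of vertices of $D'$ can be removed, and whether Theorem \ref{t1} holds for non-convex $D$ with edges of both types.

The information which is missing from the three coefficients lies in the remainder of \eqref{e1}. To describe it, cut the plane along $\partial D_-$, take two copies, and glue them along the banks of the cuts. The result is an oriented flat surface $X$ with conical points. Its projection to the plane preserves lengths, and takes geodesics to broken lines which reflect in the Dirichlet edges.

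The points of $X$ above the vertices are called \emph{nodes}. We write the total angle at a node $v$ as $2\pi/\nu_v$. Above a vertex of angle $\alpha$ there are
\begin{itemize}
\item two nodes with $\nu=1$, if both edges are open;
\item one node with $\nu=\frac12$, if the edges are of different types;
\item an inner node with $\nu=\pi/\alpha$ and an outer node with $\nu=\pi/(2\pi-\alpha)$, if both edges are Dirichlet.
\end{itemize}
A node is \emph{diffractive} if $\nu\notin\Z$. Near any other node $X$ is the quotient of a disc by a finite group of rotations, and we continue geodesics through the node in that disc.

Let $s:X\to\R$ be $1$ on the first copy of $D$, $-1$ on the second, and $0$ elsewhere. The segments across which $s$ jumps are called \emph{walls}. They are the inner banks of the Dirichlet edges, and the two copies of each open edge. Suppose that the walls at a node $v$ have polar angles $\psi_m$, and that $s$ jumps by $j_m$ as the polar angle increases through $\psi_m$. With $\nu=\nu_v$ we put
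\begin{equation}\label{e2}
f_v(z)=\frac{\nu}{8\pi}\sum_mj_m\,g_\nu(z-\psi_m),\qquad
g_\nu(z)=\cot\frac{\nu(z-\pi/2)}2+\cot\frac{\nu(z+\pi/2)}2 .
\end{equation}

A \emph{leg} is a geodesic segment with no diffractive node in its interior. A \emph{path} is a finite chain of legs, joined at diffractive nodes, which starts either at a node or at a right angle to a wall. It is \emph{complete} if it also ends in one of these two ways. Its length is denoted by $|p|$. It \emph{visits} the nodes at which its legs begin or end, and the vertices below them. The lengths of the complete paths form a discrete set.

\begin{theorem}\label{t3}
Let $D$ be any polygon, with any choice of Dirichlet edges. For each $M>0$, as $k\to\infty$,
\begin{equation}\label{e3}
k^4\int_0^\infty dt\,e^{-k^2t}G_{D,\partial D_-}(t)=|D|k^2-\frac{2L(\partial D_-)+L(\partial D_+)}2\,k+c+\sum_{0<\ell\le M}U_\ell(k)+O(e^{-kM/2}),
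\end{equation}
where $U_\ell$ is a finite sum of contributions from complete paths of length $\ell$. Moreover:
\begin{enumerate}
\item[\textup{(i)}] Two polygons with the same heat content have the same functions $U_\ell$.
\item[\textup{(ii)}] If $J$ is the contribution of a complete path, then $\int_0^\infty dk\,k^{-x-1}J(k)$ extends from $\Re x<0$ to a meromorphic function. Its irrational poles lie in the additive semigroup generated by $1$ and the numbers $\nu_v$ of the nodes visited.
\item[\textup{(iii)}] A single leg from a node $v$ to a node $u$, with polar angles $\varphi$ at $v$ and $\psi$ at $u$, contributes
\begin{equation}\label{e4}
2\pi\int_\R d\theta\,e^{-k\ell\cosh\theta}f_v(\varphi+i\theta)f_u(\psi+i\theta).
\end{equation}
If the integrand has a pole at $\theta=0$, this holds with an indented contour and up to a multiple of $e^{-k\ell}$.
\end{enumerate}
\end{theorem}

The function $U_\ell$ does not tell us which path produced it, and contributions of equal length may cancel. So the main task is to label the vertices in a way which both polygons must respect. For Theorem \ref{t1} we regard the lengths as algebraic functions of the polygon, and label a vertex by the pole which they acquire when its two edges become parallel. For Theorem \ref{t2} we use the poles in (ii). Algebraic independence has been used before to recover point sets from unlabelled lengths of paths; see \cite{GGTZ}.

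Theorems \ref{t1} and \ref{t2} are deduced from Theorem \ref{t3} in Sections \ref{s2} and \ref{s3}. Section \ref{s4} contains the tools for the proof of Theorem \ref{t3}, which is given in Section \ref{s5}.

\section{Proof of Theorem \ref{t1}}\label{s2}
Place a polygon $D$ as in the definition of genericity, and let $\K$ be the field generated by its coordinates. Let $\E$ be the smallest subfield of $\R$ which contains $\K$ and is closed under $(a,b)\mapsto(a^2+b^2)^{1/2}$. Since sums of squares remain non-negative, every embedding into $\R$ of a field between $\K$ and $\E$ extends to $\E$.

An embedding $\sigma:\E\to\R$ takes $\partial D$ to a closed polygonal curve $D^\sigma$, which may intersect itself. If $D$ is generic, these curves are dense, up to rigid motions, among all closed polygonal curves with $n$ vertices.

By unfolding, the length of a leg is the distance between two points, a point and a line, or two parallel lines. The points are images of the vertices visited, and the lines are images of edge lines, under products of reflections in edge lines. Hence $|p|\in\E$ for every complete path $p$. Also $\sigma$ takes the length of a leg to plus or minus the corresponding distance for $D^\sigma$. It follows that if all edge lines of $D^\sigma$ pass within distance $r$ of a point $O$, then
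\begin{equation}\label{e5}
\big|\sigma(|p|)\big|\le C_p\Big(r+\max_{V\text{ visited by }p}|V^\sigma-O|\Big),
\end{equation}
with $C_p$ independent of $\sigma$. In particular $|\sigma(|p|)|\le2C_p\operatorname{diam}D^\sigma$.

We say that a vertex $V$ \emph{escapes} along a sequence $(\sigma_i)$ if, after suitable translations, $V^{\sigma_i}\to\infty$ while the edge lines and the other vertices stay at bounded distance from $0$. If $D$ is generic, every vertex escapes along some sequence: let the edge lines converge, those at $V$ to two distinct parallel lines, with no other adjacent pair parallel in the limit. By \eqref{e5},
\begin{equation}\label{e6}
\text{if $V$ escapes along $(\sigma_i)$ and $\sigma_i(|p|)$ is unbounded, then $p$ visits $V$.}
\end{equation}
We shall combine this with the fact that a path which visits $V$ and $U$ has length at least $|V-U|$.

Let $\Lambda=\{\ell:U_\ell\not\equiv0\}$. By a \emph{chord} we mean an edge or an interior diagonal, or, if $\partial D_-=\emptyset$, any segment joining two vertices.

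\begin{lemma}\label{l1}
If $D$ is generic, then the length of every chord belongs to $\Lambda$.
\end{lemma}
\begin{proof}
Let $VU$ be a chord, and let $p$ be a complete path of length $\ell=|V-U|$. By \eqref{e6} it visits $V$ and $U$, and so it projects onto the chord. As no three vertices are collinear, $p$ is a single leg. Reversing a leg does not change \eqref{e4}. Nor does exchanging the two copies of the plane, which changes the sign of $\theta$ and of both kernels. So $U_\ell$ is a positive multiple of one integral \eqref{e4}, or, for a Dirichlet edge, of the sum of the integrals for its two banks.

Measure $z$ from an edge into $D$, starting from a Dirichlet edge if there is one. By \eqref{e2}, with $g=g_{1/2}$,
\begin{equation}\label{e7}
f(z)=\begin{cases}
\frac1{4\pi}\big(\tan(z-\alpha)-\tan z\big),&\text{two open edges},\\[2pt]
\frac1{16\pi}\big(2g(z)-g(z-\alpha)-g(z+\alpha)\big),&\text{edges of different types},\\[2pt]
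\frac\nu{2\pi}\Big(\frac1{\sin\nu(z-\pi/2)}+\frac1{\sin\nu(z+\pi/2)}\Big),&\text{two Dirichlet edges, inner node}.
\end{cases}
\end{equation}
At an outer node $f=0$. In the third case $\nu$ is irrational, the zeros of $f$ are the points of $\alpha\Z$, and its poles are the points of $\pm\pi/2+\alpha\Z$. We apply Laplace's method to \eqref{e4}.

If the chord is not an edge, a zero or pole of $f$ in its direction $\varphi$ would be a non-trivial polynomial relation between $e^{i\varphi/2}$ and $e^{i\alpha/2}$, with algebraic coefficients. Genericity excludes this. So the leading coefficient $f_v(\varphi)f_u(\psi)$ is finite and non-zero.

For an open edge, each end contributes a multiple of $\tan\alpha$ or of $2g(\alpha)-g(2\alpha)$. These are finite and non-zero for the same reason.

For a Dirichlet edge both kernels vanish at $\theta=0$. The leading coefficient of the inner bank is a multiple of $f_v'(0)f_u'(0)$, which is finite and non-zero. The outer bank contributes only if both ends are of the second kind in \eqref{e7}. With angles $\alpha,\beta$ at the ends, the total is then a multiple of
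\[
\big(g'(0)-g'(\alpha)\big)\big(g'(0)-g'(\beta)\big)\pm\big(g'(2\pi)-g'(2\pi+\alpha)\big)\big(g'(2\pi)-g'(2\pi+\beta)\big).
\]
Only the first product has a pole at $\alpha=\pi/2$. So this expression does not vanish identically, and by genericity it is non-zero.
\end{proof}

From now on $D$ and $D'$ are as in Theorem \ref{t1}. Note that any two vertices of $D$ are joined by a chord. By Theorem \ref{t3}(i) the two polygons have the same set $\Lambda$. Let $\ell_e,\ell'_e$ be their edge lengths, and let the weights $\omega_e,\omega'_e$ be $2$ for a Dirichlet edge and $1$ for an open edge. By \eqref{e1},
\begin{equation}\label{e8}
|D|=|D'|,\qquad\sum_e\omega_e\ell_e=\sum_e\omega'_e\ell'_e .
\end{equation}

\begin{lemma}\label{l2}
$D'$ is generic, it has $n$ vertices, and $\E'=\E$.
\end{lemma}
\begin{proof}
Triangulate $D$ by interior diagonals. The $2n-3$ lengths of the edges and diagonals are algebraically independent, and they lie in $\Lambda\subset\E'$. So $\K'$ has transcendence degree at least $2n-3$. This gives the first two assertions.

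By Heron's formula the areas of the triangles are square roots of elements of $\E'$. By \eqref{e8} their sum lies in $\E'$. Square roots from different square classes are linearly independent, and the areas are positive. Hence each area lies in $\E'$. The coordinates of $D$ are rational functions of these lengths and areas, so $\E\subset\E'$. Since $D'$ is generic, the same argument gives $\E'\subset\E$.
\end{proof}

Thus every embedding $\sigma$ acts on both polygons, and the length of a chord of either polygon is the length of a complete path for the other.

Let $\F$ be the field of those elements of $\E$ which are algebraic over the components of the unit tangent vectors of $D'$. Let $W$ be the $\F$-linear span of the $\ell'_e$. The transcendence degree of $\F$ is at most $n-1$, and $\dim W\le n-2$ because $\partial D'$ is closed. The coordinates of $D'$ lie in $W$. By genericity $\dim W=n-2$, and a basis $x=(x_1,\dots,x_{n-2})$ of $W$ is algebraically independent over $\F$. We regard the elements of $W$ as linear forms in $x$.

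\begin{lemma}\label{l3}
The unit tangent vectors of $D$ have components in $\F$, and the $\ell_e$ span $W$.
\end{lemma}
\begin{proof}
For $D'$, the squared length of a leg is a sum of two squares of linear forms. If it has rank one, the length lies in $W$. Hence the length of every complete path for $D'$ has the form
\begin{equation}\label{e9}
\lambda+\sum_ac_aq_a^{1/2},\qquad\lambda\in W,\quad c_a\in\F,\quad c_a>0,
\end{equation}
where the $q_a$ are pairwise non-proportional, non-negative quadratic forms of rank two. Such forms are irreducible over $\F$. So their square roots generate independent quadratic extensions of $\F(x)$. Each $\ell_e$ has the form \eqref{e9}. Since the $c_a$ are positive, \eqref{e8} shows that $\ell_e\in W$.

Let $\ell_1,\ell_2$ be the lengths of two consecutive edges of $D$, which meet at an angle $\alpha$. Let $d$ be the length of the chord joining their other ends, and write $d$ in the form \eqref{e9}. There are embeddings which fix $\F$, send $x$ to any point of a dense subset of $\R^{n-2}$, and give the $q_a^{1/2}$ arbitrary signs. Since $D^\sigma$ is a real configuration,
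\begin{equation}\label{e10}
\Big|\Big(\lambda+\sum_a\pm c_aq_a^{1/2}\Big)^2-\ell_1^2-\ell_2^2\Big|\le2|\ell_1\ell_2|
\end{equation}
on $\R^{n-2}$, for all choices of signs.

By averaging over the signs we see that the product of any two distinct terms of \eqref{e9} is bounded by $|\ell_1\ell_2|$. A form of rank two does not vanish on a hyperplane. So there is at most one radical. If there were one radical and $\lambda\ne0$, then $\lambda$ would be a multiple of $\ell_1$, and $q_a^{1/2}\le C|\ell_2|$, which is again impossible. Hence $d$ consists of a single term, and $d^2$ is a quadratic form.

Now \eqref{e10} shows that $d^2-\ell_1^2-\ell_2^2$ is a constant multiple of $\ell_1\ell_2$. Thus $\cos\alpha\in\F$, and so $\sin\alpha\in\F$. This proves the first assertion. The second follows because $\K$ has transcendence degree $2n-3$.
\end{proof}

We write $V\sim V'$ if the vertices $V$ of $D$ and $V'$ of $D'$ escape along a common sequence.

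\begin{lemma}\label{l4}
Let $n\ge4$. Every vertex of either polygon is related by $\sim$ to some vertex of the other.
\end{lemma}
\begin{proof}
For an embedding $\sigma$, let $Y_\sigma\cong\R^{n-2}$ be the space of additive maps $y:W\to\R$ with $y(a\lambda)=\sigma(a)y(\lambda)$ for $a\in\F$. By Lemma \ref{l3}, each $y$ defines closed polygonal curves $D(y)$ and $D'(y)$. Their edge directions are those of $D^\sigma$ and $D'^\sigma$, and their signed edge lengths are $y(\ell_e)$ and $y(\ell_e')$. Up to translation, every closed polygonal curve with either set of directions arises in this way.

A dense set of $y$ are restrictions of embeddings. Therefore $D(y)$ and $D'(y)$ have the same signed area, and by \eqref{e5}
\[
\|y\|:=\sum_e|y(\ell_e)|\asymp\sum_e|y(\ell'_e)| .
\]
Here and below the implied constants do not depend on $\sigma$ or $y$.

Let $B$ be the symmetric bilinear form associated with the area. If $h_e(y)$ are the signed distances from the origin to the edge lines of $D(y)$, then $B(y,\tilde y)=\frac12\sum_eh_e(y)\tilde y(\ell_e)$. The vectors orthogonal to all $(\tilde y(\ell_e))_e$ are exactly the changes in $(h_e)$ caused by moving the origin. So, by the duality of $\ell^1$ and $\ell^\infty$, the number
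\[
r(y):=2\sup_{\|\tilde y\|\le1}|B(y,\tilde y)|
\]
is the radius of a smallest disc which meets all edge lines of $D(y)$. The same argument applies to $D'(y)$, with the same form $B$. Hence the corresponding radius satisfies $r'(y)\asymp r(y)$.

Fix a vertex $V$ of $D$, and choose $(\sigma_i)$ as described before \eqref{e6}. Passing to a subsequence, we may assume that the edge directions of $D'^{\sigma_i}$ converge. Let $S$ be the set of vertices of $D'$ at which the two limiting directions are parallel.

A vertex whose limiting directions are not parallel lies within $Cr(y)$ of the centre of the relevant disc, for all large $i$ and all $y\in Y_{\sigma_i}$. Let $e$ be an edge at $V$. If $y(\ell_e)=0$, then $V$ coincides with a neighbour in $D(y)$. Hence
\begin{equation}\label{e11}
\|y\|\le Cr(y)\quad\text{on the hyperplane }y(\ell_e)=0 .
\end{equation}

Suppose that $S$ has at least two elements. We find planes in $Y_{\sigma_i}$ on which $r(y)/\|y\|\to0$ uniformly, which contradicts \eqref{e11}.

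If $S$ contains all vertices, then all directions of $D'^{\sigma_i}$ become parallel. So $|B(y,\tilde y)|\le o(1)\|y\|\|\tilde y\|$, and any plane will do. One exists since $n\ge4$.

Otherwise, describe the edge lines of $D'(y)$ by their signed distances $h\in\R^n$. At a vertex in $S$, with edges $a$ and $b$, the limiting gap between the two lines is $h_a\mp h_b$. Two vertices in $S$ give two independent linear forms of this kind. Take a plane in $\R^n$ on which they have no common zero other than $0$. For $h$ on its unit circle, $r'\le1$, and at least one of the two vertices tends to infinity, uniformly in $h$. The vertices outside $S$ stay bounded. This gives the required planes.

Now let $y_i$ be the restriction of $\sigma_i$ to $W$. Then $r(y_i)$ is bounded and $\|y_i\|\to\infty$. So $S$ is not empty. Its only element $V'$ escapes along $(\sigma_i)$, and $V\sim V'$. The argument is symmetric in $D$ and $D'$.
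\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The distances between the vertices of a generic polygon are linearly independent over $\Q$. Indeed, a relation would hold identically for all configurations of distinct points, and $|V-U|$ is the only term which is not smooth at $U=V$.

\emph{The case $n\ge4$.} Let $V\sim V'$ and $U\sim U'$, with $V\ne U$. A complete path for $D'$ of length $|V-U|$ exists, and by \eqref{e6} it visits $V'$ and $U'$. So $|V'-U'|\le|V-U|$. If $V'U'$ is a chord of $D'$, the reverse inequality follows in the same way. Thus
\begin{equation}\label{e12}
|V-U|=|V'-U'|\quad\text{if }V\sim V',\ U\sim U',\ V\ne U,\text{ and $V'U'$ is a chord.}
\end{equation}

Suppose that two distinct vertices $V,U$ are related to the same $V'$. Let $Z'$ be a neighbour of $V'$, and let $Z\sim Z'$. If $Z\notin\{V,U\}$, then \eqref{e12} gives $|V-Z|=|U-Z|$, which is impossible. So $Z\in\{V,U\}$, and $|V'-Z'|=|V-U|$. This holds for both neighbours of $V'$, contrary to the genericity of $D'$. By Lemma \ref{l4}, $\sim$ is therefore a bijection.

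By \eqref{e12}, each $\ell'_e$ is the distance between the corresponding vertices of $D$. Now \eqref{e8} and linear independence show that edges correspond to edges of the same type. If $D$ is convex, a triangulation of $D'$ corresponds to a triangulation of $D$, and corresponding triangles are congruent by \eqref{e12}. If $\partial D_-=\emptyset$, then $\partial D'_-=\emptyset$, and \eqref{e12} holds for all pairs of vertices. In both cases the bijection extends to an isometry.

\emph{The case $n=3$.} Let $D$ have vertices $A,B,C$, with $|BC|>|AB|>|AC|$. For each vertex choose a sequence along which it escapes. By \eqref{e5}, $\operatorname{diam}D'^{\sigma_i}\to\infty$ along each sequence, so at least two sides of $D'$ are unbounded along it.

Some side of $D'$ is therefore unbounded along the sequences for both $B$ and $C$. By \eqref{e6} its length is at least $|BC|$. By symmetry the longest sides of $D$ and $D'$ are equal.

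This common length is bounded along the sequence for $A$. So both other sides of $D'$ are unbounded along it. One of them is also unbounded along the sequence for $B$, and has length at least $|AB|$. By symmetry the second longest sides are equal.

The areas are equal, and the angle between the two longest sides of a triangle is acute. So the triangles are congruent. By \eqref{e8} and linear independence, corresponding edges have the same type.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{s3}
Here all edges are Dirichlet. So $s$ is supported on the double of $D$, which is a component of $X$, and only the inner nodes matter. Write $\nu_V=\pi/\alpha_V$. We call $x$ an \emph{exponent at $\ell$} if it is an irrational pole of $\int_0^\infty dk\,k^{-x-1}U_\ell(k)$.

\begin{lemma}\label{l5}
Suppose that $1$ and the $\nu_V$ are linearly independent over $\Q$. If $VU$ is an edge, then $m\nu_V+m'\nu_U$ is an exponent at $|V-U|$ for all odd $m,m'\ge1$. If $VU$ is an interior diagonal, this holds for some odd $m,m'\ge1$.
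\end{lemma}
\begin{proof}
By Theorem \ref{t3}(ii), only paths which visit both $V$ and $U$ can produce such a pole. Those of length $\ell=|V-U|$ are the legs above the segment. As in Lemma \ref{l1}, they all give the same integral \eqref{e4}. By \eqref{e7},
\[
f(z)=-\frac{2i\nu}\pi\sum_{m\text{ odd}}\cos(m\nu\pi/2)\,e^{im\nu z},\qquad\Im z>0 .
\]
Put $a=\nu_V\varphi$ and $b=\nu_U\psi$. For $\theta>0$, the even part of the product of the kernels in \eqref{e4} is a non-zero multiple of
\[
\sum_{m,m'\text{ odd}}\cos\frac{m\nu_V\pi}2\,\cos\frac{m'\nu_U\pi}2\,\cos(ma+m'b)\,e^{-(m\nu_V+m'\nu_U)\theta}.
\]
The transform replaces $e^{-k\ell\cosh\theta}$ by $\Gamma(-x)(\ell\cosh\theta)^x$. The numbers $m\nu_V+m'\nu_U$ are distinct modulo $1$. So each of them is a pole unless $\cos(ma+m'b)=0$.

For an edge $a,b\in\{0,\pi\}$, and this never happens. For a diagonal $a,b\in(0,\pi)$. If $\cos(a+b)$, $\cos(3a+b)$ and $\cos(a+3b)$ all vanished, then $a=b=\pi/2$, and so $\cos(a+b)=-1$, a contradiction.
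\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{l5} and Theorem \ref{t3}, for each edge $VU$ of $D$ all the numbers $m\nu_V+m'\nu_U$ with $m,m'$ odd lie in the semigroup generated by $1$ and the numbers $\nu'$ of $D'$. Hence the $\Q$-span of $1$ and the $\nu'$ contains every $\nu_V$. It follows that $D'$ has $n$ vertices, and that it too satisfies the hypothesis of Lemma \ref{l5}.

Letting $m\to\infty$, we see that each $\nu_V$ is a non-negative rational combination of $1$ and the $\nu'$. The converse holds by symmetry. So the two bases generate the same cone, and we may label the vertices of $D'$ so that $\nu'_V$ is a rational multiple of $\nu_V$. Since $\nu_V+\nu_U$ lies in the semigroup, $\nu_V/\nu'_V$ is a positive integer. By symmetry $\nu'_V=\nu_V$.

Let $d$ and $d'$ be the intrinsic distances in $\overline D$ and $\overline{D'}$. If $VU$ is an edge or interior diagonal of $D$, there is an exponent at $|V-U|$ which involves both $\nu_V$ and $\nu_U$. So some path for $D'$ of that length visits both corresponding vertices, and $d'(V,U)\le d(V,U)$. A shortest path between vertices is a chain of edges and interior diagonals. Hence $d'\le d$ for all pairs of vertices, and by symmetry $d'=d$.

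Two vertices are joined by an edge or interior diagonal exactly when $d(V,U)<d(V,Z)+d(Z,U)$ for all other vertices $Z$. So these segments correspond. Triangulate $D$. Each triangle corresponds to a congruent triangle, which lies in $\overline{D'}$ because $D'$ is simply connected.

Let $VUA$ and $VUB$ be adjacent triangles. Then $d(A,B)$ is the minimum of $|A-q|+|q-B|$ over $q\in VU$. If their images lay on the same side of their common edge, the image of the minimising broken line could be shortened near $q$. This would give $d'(A,B)<d(A,B)$. So they lie on opposite sides, and a single isometry maps $\overline D$ into $\overline{D'}$. It is onto because $|D|=|D'|$.
\end{proof}

\section{Technical preliminaries}\label{s4}
Sommerfeld's kernel for a cone \cite{So} can be iterated to give a Green function as a sum over broken paths. This idea is due to \v S\v tov\'\i\v cek \cite{St}, and to Hannay and Thain \cite{HT} for polygons. See \cite{Hi} for the related analysis of the wave trace. We need a version whose source is the function $s$, and we prove what we use. Throughout, $k\ge1$.

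For a diffractive node $v$, with $\nu=\nu_v$, let
\[
F_v(z)=\frac\nu{4\pi}\Big(\cot\frac{\nu(z-\pi)}2-\cot\frac{\nu(z+\pi)}2\Big).
\]
This function is even. In both $F_v$ and $f_v$ the coefficients of the cotangents add up to zero. So both are $O(e^{-\nu|\Im z|})$ as $|\Im z|\to\infty$. Note that $\nu\ge\frac12$.

Let $p$ be a path which ends at $x$, with legs of lengths $\ell_0,\dots,\ell_N$ and joints $v_1,\dots,v_N$. Let $\varphi_j$ be the polar angle at $v_j$ of the outgoing leg minus that of the incoming leg. If $p$ starts at a node $v_0$, with polar angle $\varphi_0$, we put
\begin{equation}\label{e13}
I_p(x)=\int_{\R^{N+1}}d\theta\,e^{-k\sum_j\ell_j\cosh\theta_j}\,f_{v_0}(\varphi_0+i\theta_0)\prod_{j=1}^NF_{v_j}(\varphi_j+i\theta_j-i\theta_{j-1}).
\end{equation}
If $p$ starts on a wall, we set $\theta_0=0$ and omit that integration. We then replace $f_{v_0}$ by half the jump of $s$ towards the side which $p$ enters.

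A pole lies on the contour in two situations. If $\varphi_j=\pm\pi$, the path grazes $v_j$. If $\varphi_0=\psi_m\pm\pi/2$, it runs along the border of the beam perpendicular to a wall. In each case the directions on one side of the pole are \emph{lit}: they are also reached by a neighbouring leg which misses the node. The other side is the \emph{shadow}. For each cotangent concerned we take the limit from its shadow side. The residues are such that
\begin{equation}\label{e14}
\text{limit from the shadow side}-\text{limit from the lit side}=
\begin{cases}\delta(\theta_j-\theta_{j-1})&\text{for }F_{v_j},\\ \pm\frac12j_m\,\delta(\theta_0)&\text{for }f_{v_0}.\end{cases}
\end{equation}

Develop $p$ into the plane, so that its legs become vectors $b_j$ with directions $\vartheta_j$, where $\vartheta_j-\vartheta_{j-1}=\varphi_j-\pi$. Put $\zeta_j=\vartheta_j+i\theta_j$ and $e(\zeta)=(\cos\zeta,\sin\zeta)$. The exponential in \eqref{e13} becomes
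\[
\exp\Big(-k\sum_jb_j\cdot e(\zeta_j)\Big),
\]
and the kernels are meromorphic functions of $\zeta_0$ and of the $\zeta_j-\zeta_{j-1}$. So the lines $\Re\zeta_j=\vartheta_j$ can be moved slightly, and the limits above are realised by moving them off the poles. If two cotangents have the same pole, they are treated separately. With the lines fixed, $x$ enters only through $b_N$. Hence $(k^2-\Delta)I_p=0$ locally.

The paths of length at most $M+1$ fall into finitely many families, parametrised by $x$. The families begin and end, and $I_p$ jumps, along finitely many geodesic segments. Move the lines away from the poles by a small fixed amount, and use the decay of the last kernel when $\ell_N$ is small. This gives
\begin{equation}\label{e15}
|I_p(x)|+\rho(x)^{1/2}|\nabla I_p(x)|\le C_M\,k\,e^{-3k|p|/4},
\end{equation}
where $\rho(x)$ is the smaller of $1$ and the distance from $x$ to the nodes.

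Let $p_0$ be a path which ends at a point $x_0$ that is not a node. For $x$ near $x_0$, the \emph{cluster} of $p_0$ is the set of paths to $x$ which converge to $p_0$ as $x\to x_0$. Here a diffractive node met by the limit of the last leg becomes a joint of $p_0$, with angle $\pm\pi$ according to the side. A starting point which tends to the end of a wall becomes a start at that node.

\begin{lemma}\label{l6}
The sum of $I_p(x)$ over a cluster is a smooth solution of $(k^2-\Delta)I=0$ near $x_0$. The same holds if every integrand is multiplied by a function of the last variable $\zeta_N$ which is holomorphic and bounded near the contour.
\end{lemma}
\begin{proof}
Fix the lines for $p_0$, and let $x$ vary in $b_N$ only. This defines a smooth solution $I^*(x)$. Given $x$, shrink the displacements of the lines, and then move the last line to the actual direction of the last leg.

No pole is crossed unless $p_0$ grazes its last joint and $x$ is on the lit side. In that case \eqref{e14} produces one further term. It is the function $I^*$ for the chain with that joint deleted. This is also exactly the case in which $x$ can be reached without using that joint.

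We repeat the argument with the shorter chain. If no joint is left and $p_0$ starts at a node, a pole of $f_{v_0}$ is crossed exactly when $x$ lies in the adjacent perpendicular beam. Then \eqref{e14} produces the term of that beam. So $I^*(x)$ is the sum over the cluster. An additional holomorphic factor does not affect the argument.
\end{proof}

The terms of \eqref{e3} will be integrals of the form
\begin{equation}\label{e16}
J(k)=\int d\theta\,e^{-kS(\theta)}\Phi(\theta),\qquad S(\theta)=\ell_*+\sum_{j=1}^N\ell_j\cosh\theta_j,
\end{equation}
with $N\ge0$, $\ell_*\ge0$ and $\ell_j>0$. Here $\Phi$ is a product of factors
\[
\cot\frac{\nu(a+i\theta_j)}2,\qquad\cot\frac{\nu(a+i\theta_j-i\theta_{j-1})}2,
\]
with $a\in\R$ and $\nu>0$. The integral is over $\R^N+i\varepsilon\eta$, where $\eta\in\R^N$ is such that no pole is met for small $\varepsilon>0$.

\begin{lemma}\label{l7}
Let $\ell=S(0)>0$.
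\begin{enumerate}
\item[\textup{(a)}] $J$ is the Laplace transform of a tempered distribution which is supported in $[\ell,\infty)$ and real analytic on $(\ell,\infty)$.
\item[\textup{(b)}] $\int_0^\infty dk\,k^{-x-1}J(k)$ extends meromorphically. Its non-zero poles lie in the semigroup generated by $1$ and the numbers $\nu$ which occur in $\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The case $N=0$ is clear, so let $N\ge1$.

(a) As $\varepsilon\downarrow0$, $\Phi$ tends to a tempered distribution on $\R^N$. It is the product of an analytic function and a homogeneous distribution, namely a boundary value of the reciprocal of a product of linear forms. The required distribution is its image under $S$.

In polar coordinates $\theta=R\omega$, the homogeneous factor is a power of $R$ times a distribution in $\omega$. For $\tau>\ell$ the equation $S=\tau$ has a solution $R$ which is analytic in $(\tau,\omega)$. So the density at $\tau$ is the pairing of a fixed distribution on the sphere with an analytic function of $(\tau,\omega)$.

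(b) The transform equals $\Gamma(-x)\int d\theta\,S^x\Phi$. Keep $\varepsilon$ fixed. Divide $\R^N$ into the simplicial cones on which the signs of the $\Re\theta_j$ and the order of their moduli are fixed. On each cone $\Re\theta=\sum_at_ae_a$, with $t_a\ge0$ and $e_a\in\{0,\pm1\}^N$, and $\max_j|\Re\theta_j|=\sum_at_a$.

Both $e^{-\sum_at_a}S$ and $\Phi$ are smooth functions of the variables $e^{-t_a},e^{-\nu t_a}\in[0,1]$, and the former has positive real part. Apply Taylor's formula in the variables belonging to each $t_a$ in turn. This continues the integral to any half-plane. The poles come from integrals $\int_0^\infty dt\,e^{(x-\mu)t}$, where $\mu$ is $0$ or lies in the semigroup.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{s5}
Let $\Delta$ be the Friedrichs Laplacian on $X$. On functions which are odd under the exchange of the two copies, it is the Dirichlet Laplacian of $\R^2-\partial D_-$. Put $w=s-k^2(k^2-\Delta)^{-1}s$. The left-hand side of \eqref{e3} is then
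\begin{equation}\label{e17}
k^2|D|-\frac{k^2}2\int_Xdx\,s\,w .
\end{equation}

\emph{Step 1: the function $w$.} Let $\chi$ be a smooth function which equals $1$ on $[0,M]$ and $0$ on $[M+1,\infty)$. Put
\[
w_M(x)=\sum_p\chi(|p|)I_p(x),
\]
where the sum is over all paths which end at $x$.

The lengths of the paths in a cluster agree to first order at $x_0$. So by Lemma \ref{l6} each cluster contributes a $C^1$ function. Near a wall there are in addition the short legs which start on that wall. If $s$ jumps by $j$ in the direction of the normal coordinate $\mathrm n$, they contribute $\frac12j\operatorname{sgn}(\mathrm n)e^{-k|\mathrm n|}$.

Hence $w_M-s$ is $C^1$ away from the nodes. It has compact support, and by \eqref{e15} it lies in $H^1(X)$. As points have zero capacity,
\[
(k^2-\Delta)(w_M-s)=-k^2s+R
\]
holds weakly on $X$, where $R$ collects the terms in which $\chi$ is differentiated. By \eqref{e15}, $|R|\le Ce^{-kM/2}/\rho$. Therefore $w_M-w=(k^2-\Delta)^{-1}R$, and $k^2\|w_M-w\|_{L^1}=O(e^{-kM/2})$.

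We replace $w$ by $w_M$ in \eqref{e17}, and apply Green's formula on each copy of $D$. This gives
\begin{equation}\label{e18}
k^2|D|+\frac12\sum_{\text{walls}}j\int d\xi\,\partial_{\mathrm n}w_M+O(e^{-kM/2}),
\end{equation}
where $\xi$ is arc length. The short legs just mentioned contribute $-\frac14kj^2$ per unit length of wall. Their total is the second term of \eqref{e3}.

\emph{Step 2: integration along a wall.} Evaluate the other terms from the side $\mathrm n>0$, and measure $\zeta_N$ from the direction of the wall. On the exponential in \eqref{e13} we have $\partial_{\mathrm n}=\tan\zeta_N\,\partial_\xi$. So
\[
\partial_{\mathrm n}I_p=\partial_\xi\Pi_p,
\]
where $\Pi_p$ is $I_p$ with the additional factor $\tan\zeta_N$.

This fails only if the last leg is perpendicular to the wall. That may happen on an interval, when $p$ is a single leg perpendicular to a wall at both ends. Such an interval contributes a multiple of $ke^{-k|p|}$, for which all assertions of the theorem are clear. Otherwise it happens at isolated points.

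Up to $O(e^{-kM/2})$, the remaining part of \eqref{e18} is thus a finite sum of one-sided limits of the $\Pi_p$. At an interior point of a wall, the two one-sided limits for a cluster cancel by Lemma \ref{l6}, unless $p_0$ is perpendicular to the wall there. So only limits at perpendicular arrivals and at the ends of the walls remain. In both cases the limiting path is complete, or has length $0$.

The terms of length $0$ do not depend on $k$. Their sum is a constant $c$, which is the one in \eqref{e1}. We define $U_\ell$ to be the sum of the terms of length $\ell$. Then \eqref{e3} holds.

\emph{Step 3: the ends of the walls.} Let a wall leave a node $u$ at polar angle $\psi_m$, with jump $j_m$. This end contributes $-\frac12j_m$ times the limits of the $\Pi_p$.

Consider a path which arrives at $u$ at polar angle $\psi$. Let $\theta$ be the variable of its last leg, and put $z=\psi+i\theta$. The paths to a nearby point of the wall which converge to it are of two kinds. Some go there directly, and one goes through $u$, with a final leg whose length tends to $0$. Together they multiply the integrand by $T(z-\psi_m)$, where, with $\nu=\nu_u$,
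\begin{equation}\label{e19}
T(z)=\sum_{a\in\Z:\ |\Re z+2\pi a/\nu|<\pi}\tan(z+2\pi a/\nu)+\int_\R d\theta'\,F_u(z-i\theta')\tan(i\theta').
\end{equation}
The integral is absent if $u$ is not diffractive.

By \eqref{e14}, the jumps of the sum and of the integral cancel. If $u$ is not diffractive, the jumps of the sum cancel each other. So $T$ is meromorphic. It is odd, it has period $2\pi/\nu$, and it is bounded for $|\Im z|\ge1$. Its poles are those of the sum: residue $-1$ at $\pm\pi/2$, repeated periodically. By Liouville's theorem $T=-\frac12\nu g_\nu$. Summing over the walls at $u$, we obtain the factor
\[
-\frac12\sum_mj_mT(z-\psi_m)=2\pi f_u(z).
\]
This proves \eqref{e4}. If a pole lies at $\theta=0$, the limits give indented contours. A change of indentation, or a perpendicular beam bordering on the leg, then adds a multiple of $e^{-k\ell}$. This proves (iii).

\emph{Step 4: conclusion.} We have $\tan z=-\cot(z+\pi/2)$, and the integral in \eqref{e19} equals $T$ minus a sum of tangents. So every term found in Step 2, other than the multiples of $ke^{-k\ell}$, is a linear combination of integrals \eqref{e16}. The numbers $\nu$ which occur are $2$ and those of the nodes visited. An admissible vector $\eta$ exists, because the term is a limit of integrals for actual paths, and the lines of such a path can be moved off the poles one after another. Now (ii) follows from Lemma \ref{l7}(b).

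Finally, suppose that two polygons have the same heat content. The polynomial parts of \eqref{e3} agree. Suppose that $\ell$ is the least length with $U_\ell\ne U'_\ell$. Taking $M$ large, we find that
\[
U_\ell(k)-U'_\ell(k)=O(e^{-k(\ell+\delta)})
\]
for some $\delta>0$, as $k\to\infty$ along the real axis.

By Lemma \ref{l7}(a), this difference is the Laplace transform of a tempered distribution supported in $[\ell,\infty)$. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems, the distribution vanishes on $(-\infty,\ell+\delta)$. It is analytic on $(\ell,\infty)$, and so it vanishes identically. This contradiction proves (i). \hfill$\square$

\end{document}
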